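\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short construction of vortex rings in Beltrami flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 35Q35}
\keywords{Vortex rings, Beltrami fields, implicit function theorem}

\begin{abstract}
We give a short proof of Abe's theorem that there exist Beltrami fields in $\R^3$ whose vorticity is supported on a solid torus and whose proportionality factor has nested invariant tori as level sets. The fields are smooth, and are obtained from a radial solution in the plane by one application of the implicit function theorem.
\end{abstract}

\maketitle

\section{Introduction}

An ideal fluid filling the space obeys the Euler equations
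\begin{equation}\label{euler}
v_t+v\cdot\nabla v+\nabla p=0,\quad \nabla\cdot v=0,\qquad x\in\R^3,\ t>0.
\end{equation}
Every solution of the Beltrami problem
\begin{equation}\label{bel}
\nabla\times u=fu,\quad \nabla\cdot u=0\quad\text{in }\R^3,\qquad u\to u_\infty\quad\text{as }|x|\to\infty,
\end{equation}
yields a traveling wave $v(x,t)=u(x+u_\infty t)-u_\infty$ of \eqref{euler}. The scalar function $f$, the proportionality factor, is constant along vortex lines.

Non-constant factors are severely restricted. Enciso and Peralta-Salas \cite{EP} showed, for instance, that a factor of class $C^{2+\mu}$ cannot have a regular level set diffeomorphic to a sphere. The classical examples of Chandrasekhar \cite{Ch} and Turkington \cite{Tu} have discontinuous factors. Vortex rings with a regular factor were found by Abe \cite[Theorem 1.1]{Abe}. His proof constructs ground states of the Grad--Shafranov equation in half disks, estimates them uniformly by the Green function, and passes to the half plane. Cao and Zhan \cite{CZ} obtained thin Beltrami rings by the asymptotic analysis of a variational problem for the vorticity. The recent smooth swirling rings of Radu and Stevenson \cite{RS} have non-constant Bernoulli pressure and are not Beltrami fields.

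Our purpose is to give a short proof of Abe's theorem. We state it with $C^\infty$ regularity, which includes the regularity $u\in C^1$, $f\in C^{2+\mu}$ of \cite{Abe}.

\begin{thm}\label{main}
Let $u_\infty\neq0$. There exist a solution $u,f\in C^\infty(\R^3)$ of \eqref{bel}, axisymmetric about an axis parallel to $u_\infty$, and a number $k_0>0$ with the following properties.
\begin{itemize}
\item[(i)] The support of $\nabla\times u$ is a compact solid torus, and $f(\R^3)=[0,k_0]$.
\item[(ii)] For $0<k<k_0$, the set $f^{-1}(k)$ is a single torus. These tori are nested and symmetric about a plane orthogonal to $u_\infty$. As $k\to k_0$ they shrink to $f^{-1}(k_0)$, which is a single circle.
\item[(iii)] Each of these tori is invariant, and the vortex lines on it are either all closed or all quasi-periodic.
\end{itemize}
\end{thm}

We bend a straight vortex column into a ring of large radius $R$. The speed and the flux of the ring are left free, and we fix instead two point conditions on the stream function. These conditions remove both the logarithmic divergence of the Green function and the kernel of the linearized problem. What remains is a regular perturbation problem for continuous functions on one fixed disk, and only the leading term of the Green function enters. The nested tori are inherited from the circular level sets of the column. The speed never has to be computed: it is non-zero by an integration by parts, and \eqref{bel} is linear in $u$ once $f$ is given. The proof needs no variational principle, weighted space, rearrangement or a priori bound on the core.

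The idea of perturbing a plane radial flow into a thin ring is due to Fraenkel \cite{Fr}, whose construction without swirl is the closest in method. Meyer and Seis \cite{MS} also use the speed as an unknown to compensate for translations, in a problem for vortex sheets. The splitting of the Green function in Lemma \ref{conv} is the one in \cite{CZ}. Lemma \ref{nondeg} is the usual separation of variables about a radial solution, cf.\ \cite{DY}, and \eqref{virial} is the virial identity behind the Liouville theorems \cite{Na}, \cite{CC}.

Theorem \ref{main} is proved in Sections 2--4. Like \cite[Theorem 1.1]{Abe}, it puts no condition on the thickness of the ring, and the rings of our proof are thin. Abe's method also gives rings of any prescribed speed and flux. The appendix, which is not used for Theorem \ref{main}, contains a short proof of their existence.

\section{The Grad--Shafranov equation}

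\subsection{Invariant tori}
Let $(r,\theta,z)$ be cylindrical coordinates, $\R^2_+=\{(z,r)\mid r>0\}$ and $L=\partial_z^2+\partial_r^2-r^{-1}\partial_r$. A dot denotes the derivative of a function of one variable, and $\nu\in(0,1)$ is arbitrary. For functions $\Psi(z,r)$ and $\Gamma(t)$, the divergence-free field
\begin{equation}\label{u}
u=\nabla\times(\Psi\nabla\theta)+\Gamma(\Psi)\nabla\theta
=\frac1r\big(-\Psi_ze_r+\Gamma(\Psi)e_\theta+\Psi_re_z\big)
\end{equation}
satisfies $\nabla\times u=\dot\Gamma(\Psi)\nabla\times(\Psi\nabla\theta)-(L\Psi)\nabla\theta$. Hence $\nabla\times u=\dot\Gamma(\Psi)u$ wherever the Grad--Shafranov equation
\begin{equation}\label{gs}
-L\Psi=g(\Psi),\qquad g=\Gamma\dot\Gamma,
\end{equation}
holds. The following description of the stream lines is classical.

\begin{prop}\label{tori}
Let $\Psi$ be $C^2$, with $\Psi=l$ and $\nabla\Psi\neq0$ on a simple closed curve in $\R^2_+$. The torus generated by this curve is invariant under the flow of \eqref{u}, and the stream lines on it are all closed or all quasi-periodic.
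\end{prop}

\begin{proof}
Stream lines solve $(\dot z,\dot r)=r^{-1}(\Psi_r,-\Psi_z)$ and $\dot\theta=\Gamma(\Psi)/r^2$. The first field is tangent to the curve and does not vanish on it. The curve is thus a periodic orbit $(z(\alpha),r(\alpha))$, $\alpha\in\R/\tau\mathbb Z$. Write
\[
\int_0^\alpha\frac{\Gamma(l)}{r(s)^2}\,\dd s=\frac{\Theta}{\tau}\alpha+b(\alpha)
\]
with a constant $\Theta$ and a $\tau$-periodic function $b$. In the coordinates $(\alpha,\theta-b(\alpha))$ on the torus, the flow has the constant velocity $(1,\Theta/\tau)$. Its orbits are closed if $\Theta/2\pi$ is rational, and are quasi-periodic and dense otherwise.
\end{proof}

\subsection{The Green operator}
Let $h$ be bounded with compact support in $\R^2_+$, and let
\[
A=\frac{1}{4\pi|x|}*(h\nabla\theta)
\]
be the Newtonian potential of $h\nabla\theta$ in $\R^3$. In cylindrical coordinates this reads $A=(Gh)\nabla\theta$, where
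\begin{equation}\label{green}
Gh(z,r)=\frac1{2\pi}\int_{\R^2_+}\sqrt{\frac r{r'}}\,F(s)\,h(z',r')\,\dd z'\dd r',
\end{equation}
\[
F(s)=\int_0^\pi\frac{\cos\theta\,\dd\theta}{\sqrt{s^2+4\sin^2(\theta/2)}},\qquad
s=\sqrt{\frac{(z-z')^2+(r-r')^2}{rr'}}.
\]
By standard potential theory \cite[Chapter 4]{GT}, $A\in C^1(\R^3)$, with $A=O(|x|^{-1})$ and $\nabla A=O(|x|^{-2})$ at infinity. If $h\in C^j$ with $j\geq1$, then $A\in C^{j+1+\nu}(\R^3)$. Since $\nabla\cdot A=0$, the equation $-\Delta A=h\nabla\theta$ says that $-LGh=h$.

\subsection{Existence of thin rings}
We fix any $\Gamma\in C^1(\R)$ such that
\begin{equation}\label{hyp}
\Gamma=0\ \text{on }(-\infty,0],\quad \dot\Gamma\ \text{is strictly increasing on }[0,\infty),\quad g=\Gamma\dot\Gamma\in C^1(\R).
\end{equation}
The powers $\Gamma(t)=t_+^q$, $q>1$, used in \cite{Abe} are admissible. So is the $C^\infty$ function with $\dot\Gamma(t)=e^{-1/t}$ for $t>0$. We shall deduce Theorem \ref{main} from the next result.

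\begin{thm}\label{key}
There exists $a>0$ such that the following holds for all large $R$, with $B=\{z^2+(r-R)^2<a^2\}$. There are $h\in C^1_c(B)$ and $W,\gamma\in\R$ such that
\begin{equation}\label{Psi}
\Psi=Gh-\frac W2r^2-\gamma
\end{equation}
is even in $z$, is negative on $\partial B$, and satisfies $h=g(\Psi)$ in $B$. The only critical point of $\Psi$ in $\overline B$ is a maximum point, with value $l_0>0$. For $0\leq l<l_0$, the set $\{\Psi=l\}\cap B$ is one simple closed curve of class $C^{2+\nu}$. These curves are nested and shrink to the maximum point as $l\to l_0$.
\end{thm}

\section{A fixed point equation}

\subsection{The vortex column}
The function $g$ is non-negative and Lipschitz on $(-\infty,1]$. Picard iteration therefore gives a solution on $[0,\infty)$ of the Volterra equation
\[
U(\rho)=1-\int_0^\rho s\log(\rho/s)\,g(U(s))\,\dd s.
\]
It satisfies
\begin{equation}\label{U}
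\rho\dot U(\rho)=-\int_0^\rho s\,g(U(s))\,\dd s<0,\qquad\rho>0.
\end{equation}
We regard $U$ as a function of $y\in\R^2$ with $\rho=|y|$. Then $U\in C^2(\R^2)$, $-\Delta U=g(U)$ and $\nabla^2U(0)=-\frac12g(1)\,\mathrm{Id}$. Since $\rho\dot U$ is negative and non-increasing, $U\to-\infty$ as $\rho\to\infty$. We fix $a>0$ with $U(a)<0$, and set
\[
B=\{|y|<a\},\qquad D=\{|y|<2a\},\qquad e=(0,a).
\]
Let $X$ be the Banach space of continuous functions on $\overline D$ that are even in $y_1$, with the maximum norm.

\subsection{Normalization of the Green operator}
For $R>2a$ we place $D$ in $\R^2_+$ by $y=(z,r-R)$. With functions extended by zero outside $D$, formula \eqref{green} defines an operator $G_R$ on $X$. Its planar counterpart is
\[
G_\infty h(y)=-\frac1{2\pi}\int_D\log|y-y'|\,h(y')\,\dd y'.
\]
The operator $G_\infty$ is bounded from $X$ to $C^1(\overline D)$, and so is compact on $X$. We set
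\[
\eta_R=\frac{r^2-R^2}{2R}=y_2+\frac{y_2^2}{2R},\qquad \eta_\infty=y_2,
\]
and define, for $2a<R\leq\infty$,
\[
P_R\phi=\phi-\phi(0)-\frac{\phi(e)-\phi(-e)}{2a}\,\eta_R,\qquad T_R=P_RG_R.
\]
The function $P_R\phi$ vanishes at $0$ and takes equal values at $\pm e$. We shall solve
\begin{equation}\label{fix}
\Psi=1+T_R\,g(\Psi),\qquad\Psi\in X.
\end{equation}
For finite $R$, the operator $P_R$ only subtracts a combination of $1$ and $r^2$. A solution of \eqref{fix} thus has the form \eqref{Psi} with $h=g(\Psi)1_D$.

For $R=\infty$, the column $U$ solves \eqref{fix}. Indeed, $U-G_\infty g(U)$ is radial and harmonic in $D$, hence constant, and so $T_\infty g(U)=P_\infty U=U-1$.

\begin{lem}\label{conv}
As $R\to\infty$, $T_R\to T_\infty$ in the operator norm of $X$.
\end{lem}

\begin{proof}
We split $\cos\theta=\cos(\theta/2)+(\cos\theta-\cos(\theta/2))$ and substitute $t=2\sin(\theta/2)$ in the first part:
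\[
F(s)=\log\frac{2+\sqrt{4+s^2}}{s}+\int_0^\pi\frac{\cos\theta-\cos(\theta/2)}{\sqrt{s^2+4\sin^2(\theta/2)}}\,\dd\theta.
\]
The last integrand is bounded uniformly in $s$ and $\theta$. By dominated convergence, $F(s)=-\log s+c+o(1)$ as $s\to0$, with a constant $c$. For $y,y'\in\overline D$ we have $r,r'=R+O(1)$ and $s=|y-y'|/\sqrt{rr'}=O(1/R)$. Hence, uniformly for $y\neq y'$,
\[
\sqrt{\frac r{r'}}\,F(s)=-\log|y-y'|+\log R+c+o(1)\big(1+\big|\log|y-y'|\big|\big).
\]
The logarithm is integrable, so
\[
G_Rh=G_\infty h+\frac{\log R+c}{2\pi}\int_Dh\,\dd y+E_Rh,\qquad\|E_R\|\to0.
\]
The operator $P_R$ annihilates constants and converges in norm to $P_\infty$. The claim follows.
\end{proof}

\subsection{Non-degeneracy of the column}
The function $V=\dot g(U)$ is continuous and radial, and vanishes for $\rho\geq a$.

\begin{lem}\label{nondeg}
The operator $\phi\mapsto\phi-T_\infty(V\phi)$ is invertible on $X$.
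\end{lem}

\begin{proof}
Since $T_\infty$ is compact, it suffices by the Fredholm alternative to prove injectivity. Let $\phi=T_\infty(V\phi)$. Then $\phi(0)=0$, $\phi(e)=\phi(-e)$, and $\phi=G_\infty(V\phi)+c_0+c_1y_2$ for some constants $c_0,c_1$. This formula extends $\phi$ to a $C^1$ function on $\R^2$, even in $y_1$, with
\[
-\Delta\phi=V\phi\ \text{ in distributions},\qquad\phi=O(|y|)\ \text{ as }|y|\to\infty.
\]
Write $y=\rho(\sin\vartheta,\cos\vartheta)$. By evenness, $\phi$ is determined by its coefficients $\phi_m(\rho)=\int_0^{2\pi}\phi\cos m\vartheta\,\dd\vartheta$, $m\geq0$. They belong to $C^1[0,\infty)$ and solve
\begin{equation}\label{ode}
\ddot\phi_m+\frac1\rho\dot\phi_m-\frac{m^2}{\rho^2}\phi_m+V\phi_m=0,\qquad\rho>0.
\end{equation}
Differentiating the equation of $U$ shows that $w=-\dot U$ solves \eqref{ode} with $m=1$. By \eqref{U}, $w$ is positive, $w/\rho\to g(1)/2$ as $\rho\to0$, and $\rho w$ is constant for $\rho\geq a$. The quotient $\chi_m=\phi_m/w$ satisfies
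\begin{equation}\label{quot}
\frac{\dd}{\dd\rho}\big(\rho w^2\dot\chi_m\big)=\frac{m^2-1}{\rho}\,w^2\chi_m.
\end{equation}

Let $m\geq2$. Then $\phi_m=o(\rho)$ as $\rho\to0$, because $\phi$ is differentiable at the origin. For $\rho\geq a$, $\phi_m$ is a combination of $\rho^{\pm m}$, and the growth bound excludes $\rho^m$. Thus $\chi_m$ tends to zero at both ends of $(0,\infty)$. By \eqref{quot} it has no positive maximum and no negative minimum. Hence $\phi_m=0$.

Let $m=0$. Since $\phi_0(0)=0$, integration of \eqref{ode} gives $\phi_0(\rho)=-\int_0^\rho s\log(\rho/s)V\phi_0\,\dd s$. Hence $\phi_0=0$ by Gronwall's inequality.

Let $m=1$. By \eqref{quot}, $\rho w^2\dot\chi_1=\rho(w\dot\phi_1-\dot w\phi_1)$ is constant, and it tends to zero with $\rho$. So $\chi_1$ is constant.

We conclude that $\phi=c\,w(\rho)\cos\vartheta$ for a constant $c$. The condition $\phi(e)=\phi(-e)$ gives $c=0$.
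\end{proof}

\section{Vortex rings of large radius}

\subsection{Shape of the vortex core}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\mathcal L(X)$ be the space of bounded operators on $X$. As $g\in C^1$, the map
\[
\mathcal L(X)\times X\to X,\qquad(T,\Psi)\mapsto\Psi-1-Tg(\Psi),
\]
is $C^1$. It vanishes at $(T_\infty,U)$, where its derivative in $\Psi$ is invertible by Lemma \ref{nondeg}. By the implicit function theorem and Lemma \ref{conv}, equation \eqref{fix} has a solution $\Psi=\Psi_R$ for all large $R$, and $\Psi_R\to U$ uniformly on $\overline D$.

For large $R$ it follows that $\Psi<0$ on $\overline D\setminus B$, so that $h=g(\Psi)1_D$ has compact support in $B$. Formula \eqref{Psi} holds in $D$ for some $W,\gamma$, and we use it to extend $\Psi$ to $\R^2_+$. It shows that $\Psi\in C^1$. Hence $h\in C^1_c(B)$ and $\Psi\in C^{2+\nu}$. As $L1=Lr^2=0$, we obtain \eqref{gs} in $D$, that is,
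\[
-\Delta_y\Psi+\frac1{R+y_2}\,\partial_{y_2}\Psi=g(\Psi).
\]
The coefficients are bounded in $C^1(\overline D)$, and $\Psi$ and $g(\Psi)$ in $C(\overline D)$, uniformly for large $R$. The interior $W^{2,s}$ estimates \cite[Theorem 9.11]{GT} bound $\Psi$, and so $g(\Psi)$, in $C^1$ on compact subsets of $D$. The Schauder estimates \cite[Corollary 6.3]{GT} then bound $\Psi$ in $C^{2+\nu}(\overline B)$. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{C2}
\Psi_R\to U\quad\text{in }C^2(\overline B).
\end{equation}

Let $y_R$ be a maximum point of $\Psi$ in $\overline B$. Then $l_0=\Psi(y_R)\geq\Psi(0)=1$, and $y_R\to0$ because $0$ is the only maximum point of $U$. We claim that, for large $R$,
\begin{equation}\label{star}
(y-y_R)\cdot\nabla\Psi(y)<0,\qquad y\in\overline B\setminus\{y_R\}.
\end{equation}
Fix $\delta\in(0,a)$ such that $\nabla^2U$ is negative definite for $|y|\leq\delta$. By \eqref{C2} the same is true of $\nabla^2\Psi$. Since $\nabla\Psi(y_R)=0$, this gives \eqref{star} for $|y|\leq\delta$. For $\delta\leq|y|\leq a$, the left-hand side of \eqref{star} converges uniformly to $\rho\dot U<0$. This proves the claim.

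Along each ray from $y_R$ to $\partial B$, the function $\Psi$ thus decreases with negative derivative from $l_0$ to a negative value. Each $l\in[0,l_0)$ is taken exactly once on the ray. By the implicit function theorem, $\{\Psi=l\}\cap B$ is a $C^{2+\nu}$ graph in polar coordinates about $y_R$. Its radius decreases strictly in $l$ and tends to zero as $l\to l_0$.
\end{proof}

\subsection{Existence of Beltrami fields}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\Gamma\in C^\infty(\R)$ satisfying \eqref{hyp}, and take $h$, $W$, $\Psi$ from Theorem \ref{key}. With $A=(Gh)\nabla\theta$, we define on $\R^3$
\[
u=\nabla\times A-We_z+1_B\,\Gamma(\Psi)\nabla\theta,\qquad f=1_B\,\dot\Gamma(\Psi).
\]
The cut-off $1_B$ costs no regularity, since $\Psi<0$ near $\partial B$. If $h\in C^j$, then $A\in C^{j+1}$ and so $h=1_Bg(\Psi)\in C^{j+1}$. Therefore $A$, $u$ and $f$ are smooth in $\R^3$. In $B$, the field $u$ is \eqref{u} and \eqref{gs} holds, so $\nabla\times u=fu$. Elsewhere $\nabla\times u=-\Delta A=0=fu$. Moreover $\nabla\cdot u=0$ and $v=u+We_z=O(|x|^{-2})$. Thus $u$ solves \eqref{bel} with the limit $-We_z$.

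We show that $W>0$. The vorticity $\omega=\nabla\times u$ satisfies $\omega\times u=0$ and $r\omega^\theta=h$. Hence $x\cdot(\omega\times v)=W\omega\cdot(e_z\times x)=Wh$, and
\[
\nabla\cdot\Big((x\cdot v)v-\frac12|v|^2x\Big)=x\cdot(\omega\times v)-\frac12|v|^2=Wh-\frac12|v|^2.
\]
The field under the divergence is $O(|x|^{-3})$. Integration over large balls gives
\begin{equation}\label{virial}
W\int_{\R^3}h\,\dd x=\frac12\int_{\R^3}|v|^2\,\dd x.
\end{equation}
Here $h\geq0$, and $v^\theta>0$ on $\Omega=\{\Psi>0\}\cap B$. So $W>0$.

The vorticity $fu$ is non-zero exactly on the set generated by rotating $\Omega$. By Theorem \ref{key}, its support is a compact solid torus. The range of $f$ is $[0,k_0]$ with $k_0=\dot\Gamma(l_0)$, which proves (i). The function $\dot\Gamma$ maps $(0,l_0]$ increasingly onto $(0,k_0]$, and for $k=\dot\Gamma(l)>0$ the cross section of $f^{-1}(k)$ is $\{\Psi=l\}\cap B$. Theorem \ref{key} therefore gives (ii), with the plane $z=0$. On $f^{-1}(k)$ we have $\omega=ku$, so vortex lines are stream lines, and Proposition \ref{tori} gives (iii).

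Finally we multiply $u$ by $|u_\infty|/W$, which does not change $f$, and apply a rotation taking $-e_z$ to $u_\infty/|u_\infty|$.
\end{proof}

\appendix

\section{Rings with prescribed speed and flux}

We prove here the existence and the shape of the core asserted in \cite[Theorem 2.1]{Abe}. The functional and the minimax value are those of \cite{Abe}, and connectedness is deduced from minimality as in \cite{AM}, \cite{VV}. The simplification is that the cores of a symmetrized minimizing sequence lie in a fixed set of finite measure, so that one can work in the half plane directly.

\begin{thm}\label{all}
Let $q>1$ and $\lambda,W,\gamma>0$, and put $Q=Wr^2/2+\gamma$. There is a solution $\psi$, of class $C^{2+\nu}$ up to the axis, of
\[
-L\psi=\lambda(\psi-Q)_+^{2q-1}\ \text{ in }\R^2_+,\qquad\psi(z,0)=0,\qquad r^{-1}\nabla\psi\to0\ \text{ at infinity}.
\]
It is even in $z$, and $\psi_z<0$ for $z,r>0$. The core $\Omega=\{\psi>Q\}$ is the interior of a simple closed $C^{2+\nu}$ curve in $\R^2_+$.
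\end{thm}

For these solutions we do not claim that every positive level set of $\psi-Q$ is a single curve. The inequality $\psi_z<0$, on which the description of the level sets in \cite[Proposition 4.10]{Abe} rests, does not by itself exclude several critical points on the line $z=0$. In the proof of Theorem \ref{main} they are excluded by \eqref{star}.

Let $H$ be the completion of $C_c^\infty(\R^2_+)$ in the norm $\|\psi\|^2=\int|\nabla\psi|^2r^{-1}\dd z\dd r$, and let $\dd\mu=r^{-2}\dd z\dd r$. We use two known facts. The first is the Sobolev inequality \cite[Section 2.3]{VV}
\begin{equation}\label{sob}
\|\psi/\sqrt r\|_{L^s(\mu)}\leq C_s\|\psi\|,\qquad2\leq s<\infty.
\end{equation}
The second is that Steiner symmetrization in $z$ maps non-negative elements of $H$ into $H$ and does not increase the norm \cite[Appendix I]{FB}.

\begin{proof}
\textit{Step 1: the functional.} Set
\[
I[\psi]=\frac12\|\psi\|^2-J[\psi],\quad J[\psi]=\int j\Big(r,\frac\psi{\sqrt r}\Big)\dd\mu,\quad j(r,t)=\frac{\lambda r}{2q}(\sqrt r\,t-Q)_+^{2q}.
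\]
Where $j\neq0$ we have $r^{3/2}\leq2t/W$. Hence $0\leq\partial_t^ij\leq C|t|^{m-i}$ for $i=0,1,2$, with $m=(8q+2)/3>2$. By \eqref{sob}, $I\in C^2(H)$. If $\psi_+\neq0$, then
\[
\frac1t\frac{\dd}{\dd t}I[t\psi]=\|\psi\|^2-\lambda t^{2q-2}\int(\psi-Q/t)_+^{2q-1}\psi\,\frac{\dd z\dd r}{r}
\]
is non-increasing from $\|\psi\|^2$ to $-\infty$ on $t>0$, and has negative derivative at its zero $t(\psi)$. Thus $t(\psi)$ and $M[\psi]=\max_{t>0}I[t\psi]=I[t(\psi)\psi]$ are $C^1$ on the open set $\{\psi_+\neq0\}\subset H$. Let $c=\inf M$.

\textit{Step 2: a minimizer.} Taking positive parts, symmetrizing and normalizing do not increase $M$. So there is a minimizing sequence of Steiner symmetric functions $\psi_n\geq0$ with $\|\psi_n\|=1$, converging weakly and a.e.\ to some $\psi$. By monotonicity in $|z|$ and the Cauchy--Schwarz inequality in $r$,
\[
2|z|\,\psi_n(z,r)^2\leq\int_\R\psi_n(z',r)^2\,\dd z'\leq\frac{r^2}2.
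\]
For fixed $t>0$, the sets $\{t\psi_n>Q\}$ therefore lie in $\{4|z|\leq t^2r^2/Q^2\}$, which has finite $\mu$-measure. The integrands of $J[t\psi_n]$ are bounded in $L^2(\mu)$ by \eqref{sob}. Vitali's theorem gives $J[t\psi_n]\to J[t\psi]$, and so
\[
I[t\psi]\leq\frac{t^2}2-J[t\psi]=\lim_{n\to\infty}I[t\psi_n]\leq c,\qquad t>0.
\]
It follows that $\psi\neq0$ and $M[\psi]=c$. We rescale $\psi$ so that $t(\psi)=1$. Then $I'[\psi]\psi=0$, so $\Omega\neq\emptyset$ and $I'[\psi]=M'[\psi]=0$. If $t'(\psi)\phi=0$, then $I\geq c$ on the curve $t(\psi+\varepsilon\phi)(\psi+\varepsilon\phi)=\psi+\varepsilon\phi+o(\varepsilon)$, whence $I''[\psi](\phi,\phi)\geq0$. Thus $I''[\psi]$ is not negative definite on any two-dimensional subspace.

\textit{Step 3: boundedness of the core.} The function $\varphi=\psi/\sqrt r$ solves
\[
-r^2\Delta_{z,r}\varphi+\frac34\varphi=\partial_tj(r,\varphi).
\]
By \eqref{sob}, both $\varphi$ and $r^2\Delta\varphi$ belong to $L^2(\mu)$. The interior $H^2$ estimate and scaling show that $\varphi$ is continuous and
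\[
|\varphi(z_0,r_0)|^2\leq C\int_{|(z,r)-(z_0,r_0)|<r_0/2}\big(\varphi^2+|r^2\Delta\varphi|^2\big)\dd\mu.
\]
So $\varphi\to0$ as $(z_0,r_0)$ leaves every compact subset of $\R^2_+$. Since $\inf Q/\sqrt r>0$, the function $h=\lambda(\psi-Q)_+^{2q-1}$ has compact support in $\R^2_+$. The function $Gh/\sqrt r=O(\sqrt r/(1+|x|))$ solves the same linear equation as $\varphi$, with the same right-hand side, and tends to zero in the same sense. By the maximum principle, $\psi=Gh$. Section 2.2 now gives $h\in C^1$, the regularity of $\psi$ and the boundary conditions.

\textit{Step 4: shape of the core.} Put $\Psi=\psi-Q$. For $z>0$ we have $\psi_z\leq0$, $\psi_z\not\equiv0$ and $-L\psi_z=\lambda(2q-1)\Psi_+^{2q-2}\psi_z\leq0$. The strong maximum principle and Hopf's lemma give $\psi_z<0$ there and $\psi_{zz}(0,r)<0$.

Let $\Omega'$ be a component of $\Omega$ and $\phi=\Psi1_{\Omega'}\in H$. Testing $-L\Psi=\lambda\Psi_+^{2q-1}$ with $\phi/r$ gives $\|\phi\|^2=\lambda\int\phi^{2q}r^{-1}\dd z\dd r$. Hence $I''[\psi](\phi,\phi)=(2-2q)\|\phi\|^2<0$. Distinct components give functions that are orthogonal for $I''[\psi]$, so $\Omega$ is connected by Step 2. Therefore $\Omega=\{r_1<r<r_2,\ |z|<Z(r)\}$ for a positive function $Z$.

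On $\partial\Omega$ we have $\psi_z\neq0$ except at the two points $(0,r_i)$. If $\Psi_r$ vanished at one of them, the equation would give $\Psi_{rr}=-\Psi_{zz}>0$ there. Then $\Psi(0,\cdot)$ would be positive on both sides of $r_i$, which is false. So $\nabla\Psi\neq0$ on $\partial\Omega$, and $\partial\Omega$ is a simple closed curve of class $C^{2+\nu}$.
\end{proof}

\end{document}
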